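\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathrsfs}

\newcommand{\Dr}{\mathscr{D}}
\newcommand{\dr}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short proofs of bounds on the size \\ and the dimension of the Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The valuations of a matroid $M$ form a polyhedral fan $\dr(M)$, its {\em Dressian}. Pendavingh bounded the number of cells and the dimension of this fan. We give short proofs of both bounds, working directly with the three-term Pl\"ucker relations. If $M$ has rank $r\geq 3$ and $n$ elements, then
$$\ln\#\dr(M)\leq \binom{n}{r}\frac{53\ln(n)}{n}\qquad\text{and}\qquad \dim\dr(M)\leq\binom{n}{r}\frac{3}{n-r+3},$$
where the second inequality must exclude $n=r+1$ and $(r,n)=(3,5)$, since it is false there. The first inequality improves the original by a factor of order $\ln(n)$, and for uniform matroids of fixed rank it is tight up to the constant.
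\end{abstract}

\maketitle

\section{Introduction}
\subsection{Valuations and the size of the Dressian}
Let $M$ be a matroid with set of bases $\B$. Following Dress and Wenzel \cite{DW92}, we call $\nu\in\R^{\B}$ a {\em valuation} of $M$ if it has the following exchange property.
\begin{itemize}
\item[\bf (V)] Given $B,B'\in\B$ and $e\in B\setminus B'$, some $f\in B'\setminus B$ yields bases $B-e+f$ and $B'+e-f$ with
$$\nu(B-e+f)+\nu(B'+e-f)\leq\nu(B)+\nu(B').$$
\end{itemize}
Valuations parametrize tropical linear spaces \cite{Spe08}. The set $\Dr(M)$ of all valuations of $M$ was named the Dressian by Herrmann, Jensen, Joswig, and Sturmfels \cite{HJJS09}. It carries a fan $\dr(M)$, whose cells correspond to the regular matroid subdivisions of the matroid polytope \cite{OPS19}.

For $M$ of rank $r\geq3$ on $n$ elements, the main results of Pendavingh \cite{Pen24} are
\begin{equation}\label{eq:old}
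\ln\#\dr(M)\leq\binom nr\frac{55\ln(n)+4\ln(n)^2}{n}\qquad\text{and}\qquad\dim\dr(M)\leq\binom nr\frac{3}{n-r+3}.
\end{equation}
His dimension argument reduces to rank 3 through an analogue of Shearer's lemma for linear subspaces, proved by uncrossing. It then passes to matroid subdivisions and invokes Speyer's bound on their number of maximal cells \cite{Spe08}, of which Hasani \cite{Has26} recently gave a shorter proof. His counting argument develops a container method for linear subspaces, which confines the cells to smaller and smaller spaces by an induction on the dimension. The present proofs need no subdivisions, no uncrossing and no containers.

For the dimension, we keep Pendavingh's reduction to rank 3, and observe that it is a double count. In rank 3 we delete one element $e$. The coordinates that are lost color the edges of the graph of bases of $M/e$, and at most two colors meet at any vertex. Such colorings of complete graphs were studied by Gy\'arf\'as, Lehel, Schelp, and Tuza \cite{GLST87}, and a linear version of the usual description of them shows that at most $\max\{3,\lceil n/2\rceil\}$ dimensions are lost. This gives the second inequality of \eqref{eq:old} for all $(r,n)$ other than $(r,r+1)$ and $(3,5)$. For those pairs the inequality is false, and we obtain the exact maximum instead.

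For the number of cells, we show that
$$\ln\#\dr(M)\leq\binom nr\frac{53\ln(n)}{n},$$
which implies the first inequality of \eqref{eq:old} for every $n$. Bansal, Pendavingh, and van der Pol \cite{BPvdP14} counted matroids by applying Shearer's lemma to their contractions. We make the same argument available for valuations by turning each of them into a word over a small alphabet: scale it by a random factor, round it down, and reduce it modulo an integer $q\approx n^5$. One application of Shearer's lemma bounds the number of words, and a word determines its cell up to a short list of corrections. The rounding map is a form of the almost linear hash function of Dietzfelbinger \cite{Die96}, familiar from algorithms for 3SUM \cite{BDP08}. As in \cite{Pen24}, the base case is the description of rank 2 by trees, and the count ends by naming a few linear relations at a cost of $O(\ln(n))$ each.

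Together with the lower bound from sparse paving matroids in \cite{Pen24}, this gives
$$\ln\#\dr(U(r,n))=\Theta\left(n^{r-1}\ln(n)\right)\qquad\text{for each fixed }r\geq3.$$

\section{Preliminaries}
\subsection{Valuated matroids}
Throughout, $M=(E,\B)$ is a matroid of rank $r$ on $n$ elements, and $Sab$ is short for $S\cup\{a,b\}$. We give a function $\nu\in\R^{\B}$ the value $\infty$ on all sets outside $\B$. By the local characterization of Dress and Wenzel \cite{DW92}, $\nu$ is a valuation exactly if the following holds. The reader may take it as the definition.
\begin{itemize}
\item[\bf (T)] Whenever $|S|=r-2$ and $a,b,c,d\notin S$ are distinct, the smallest of the sums
$$\nu(Sab)+\nu(Scd),\qquad\nu(Sac)+\nu(Sbd),\qquad\nu(Sad)+\nu(Sbc)$$
occurs at least twice.
\end{itemize}
In particular, if one of the three sums is infinite, then the other two are equal.

Condition {\bf (T)} passes to minors and duals. If $S$ is independent, then $\nu/S:B\mapsto\nu(S\cup B)$ is a valuation of $M/S$. If $e$ is not a coloop, then the restriction $\nu\setminus e$ of $\nu$ to the bases avoiding $e$ is a valuation of $M\setminus e$. Finally, $B\mapsto\nu(E\setminus B)$ is a valuation of $M^*$.

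\subsection{Dressians}
Let $Z(M)$ be the set of linear forms
$$f(x)=x(Sac)+x(Sbd)-x(Sad)-x(Sbc)$$
on $\R^{\B}$, taken up to sign, where $S,a,b,c,d$ are as in {\bf (T)} and the four sets shown are bases. Then
\begin{equation}\label{eq:Z}
|Z(M)|\leq3\binom{n}{r-2}\binom{n-r+2}{4}=\frac12\binom r2\binom{n-r}{2}\binom nr\leq\frac{n^4}{128}\binom nr.
\end{equation}
For $\nu\in\Dr(M)$, put
$$[\nu]:=\{f\in Z(M):f(\nu)=0\},\qquad L(\nu):=\{x\in\R^{\B}:f(x)=0\text{ for all }f\in[\nu]\}.$$
The cells of $\dr(M)$ are the closures of the classes $D(\nu):=\{\nu'\in\Dr(M):[\nu']=[\nu]\}$. Thus $\#\dr(M)$ is the number of distinct sets $[\nu]$.

By {\bf (T)}, the class $D(\nu)$ consists of the $x\in L(\nu)$ at which each form outside $[\nu]$ has the same sign as at $\nu$. So $D(\nu)$ is a rational cone that is open in $L(\nu)$. It therefore contains an integer vector, and
$$\dim\dr(M)=\max\{\dim L(\nu):\nu\in\Dr(M)\}.$$
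As in \cite{Pen24}, dimensions are taken in $\R^{\B}$, without factoring out the lineality space. Complementing bases identifies $\dr(M)$ with $\dr(M^*)$. If $r\leq1$ or $n-r\leq1$, then $Z(M)$ is empty and $\R^{\B}$ is the only cell.

\subsection{Three counting facts}
The first is Shearer's lemma \cite{CGFS86}, in the form given in \cite[Section 15.7]{AS16}. Let $Q$ and $X$ be finite sets, let $Y\subseteq Q^X$, and let $A_1,\ldots,A_p\subseteq X$ cover each element of $X$ exactly $k\geq 1$ times. If $Y_{A}$ denotes the projection of $Y$ to $Q^A$, then
\begin{equation}\label{eq:shearer}
|Y|^k\leq|Y_{A_1}|\cdots|Y_{A_p}|.
\end{equation}

Second, $h$ hyperplanes cut $\R^d$ into at most $\binom{h}{\leq d}:=\sum_{i\leq d}\binom hi$ open regions \cite[Section 6.1]{Mat02}. Hence the points of $\R^d$ have at most $\binom h{\leq d}$ patterns of membership in $h$ given closed half-spaces: after all half-spaces are slightly enlarged, each of the original patterns occurs on an open region.

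Third, for real $s\geq0$ and $\rho\geq1$,
\begin{equation}\label{eq:binom}
\binom{h}{\leq s}\leq\rho^s\left(1+\frac1\rho\right)^h\leq(3\rho)^s\qquad\text{if }h\leq\rho s.
\end{equation}

\subsection{Trees and rank 2}
The next lemma is a version of the classical correspondence between the four-point condition and trees \cite{Bun74,SS04}. We include a proof that allows parallel elements. In a rooted tree, $a\wedge b$ denotes the last common ancestor of $a$ and $b$.

\begin{lemma}\label{lem:tree}
Let $\nu$ be a valuation of a loopless matroid of rank 2 on $E$. There are a rooted binary tree $T$ with leaf set $E$ and a vector $z\in\R^{V(T)}$ such that
$$\nu(ab)=z(a)+z(b)+z(a\wedge b)\qquad\text{for each basis }ab.$$
\end{lemma}
\begin{proof}
Put $z(a):=\min_d\nu(ad)\in\R$ for $a\in E$, and $w(ab):=\nu(ab)-z(a)-z(b)\in\R\cup\{\infty\}$. Given distinct $a,b,c$, choose $d$ with $z(c)=\nu(cd)$. Then
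$$\nu(ab)+z(c)\geq\min\{\nu(ac)+\nu(bd),\ \nu(bc)+\nu(ad)\}\geq\min\{\nu(ac)+z(b),\ \nu(bc)+z(a)\},$$
where the first step is {\bf (T)} if $d\notin\{a,b\}$ and is trivial otherwise. So $w(ab)\geq\min\{w(ac),w(bc)\}$.

Let $F\subseteq E$ have at least two elements, and let $\lambda$ be the minimum of $w$ on the pairs in $F$. The relation ``$a=b$ or $w(ab)>\lambda$'' is an equivalence relation on $F$ with at least two classes. So $F$ splits into two nonempty parts with $w=\lambda$ on all pairs that meet both parts. Splitting $E$ repeatedly in this way defines $T$. At the vertex that splits $F$, let $z$ be $\lambda$ if $\lambda<\infty$, and $0$ otherwise.
\end{proof}
If $|E|=m$, then such a tree has $2m-1$ vertices. Inserting the leaves one at a time shows that there are $1\cdot3\cdots(2m-3)\leq m^m$ such trees.

\section{The dimension of the Dressian}
We begin with the reduction to low rank from \cite[Section 3]{Pen24}, with a direct proof.

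\begin{lemma}\label{lem:average}
Let $t\leq r$, and suppose that $\dim\dr(M/S)\leq\delta$ for each independent set $S$ of size $r-t$. Then
$$\dim\dr(M)\leq\delta\binom nr\Big/\binom{n-r+t}{t}.$$
\end{lemma}
\begin{proof}
Given $\nu\in\Dr(M)$, choose a set $I\subseteq\B$ of $\dim L(\nu)$ coordinates such that $L(\nu)$ projects onto $\R^I$. For independent $S$, restriction to the bases containing $S$ maps $L(\nu)$ into $L(\nu/S)$. So each set of size $r-t$ lies in at most $\delta$ members of $I$, and $|I|\binom rt\leq\delta\binom n{r-t}$. Now use $\binom n{r-t}\binom{n-r+t}{t}=\binom nr\binom rt$.
\end{proof}

Next, fix a valuation $\nu$ and an element $e$ that is not a coloop. Restriction to the bases avoiding $e$ maps $L(\nu)$ into $L(\nu\setminus e)$. If $K$ is the kernel of this map, then
\begin{equation}\label{eq:delete}
\dim L(\nu)\leq\dim\dr(M\setminus e)+\dim K.
\end{equation}
The {\em color} of a basis $B\ni e$ is the functional $\phi(B):x\mapsto x(B)$ on $K$. The colors span the dual space $K^*$. They are nonzero, because the indicator vector of the bases containing $e$ lies in $K$.

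\begin{lemma}\label{lem:two}
For each set $S\subseteq E-e$ of size $r-2$, the bases containing $Se$ have at most two colors.
\end{lemma}
\begin{proof}
Let $Sea$, $Seb$, $Sec$ be distinct bases. We claim that, after permuting $a,b,c$, there is a $d\notin Seab$ with
$$\nu(Sea)+\nu(Sbd)=\nu(Seb)+\nu(Sad)<\infty.$$
This suffices, since on $K$ the corresponding relation of $[\nu]$ reads $\phi(Sea)=\phi(Seb)$.

If $Sab$, $Sac$, $Sbc$ are all bases, then the claim is {\bf (T)} for $e,a,b,c$. Otherwise $Sab\notin\B$, say. As $e$ is not a coloop, $Sa$ extends to a basis $Sad$ with $d\neq e$, and the claim is {\bf (T)} for $e,a,b,d$.
\end{proof}

\begin{lemma}\label{lem:three}
If $r=3$, then $\dim K\leq\max\{3,\lceil n/2\rceil\}$.
\end{lemma}
\begin{proof}
If $e$ is a loop, then $K=0$. Otherwise, consider the graph on the non-loops of $M/e$ that has an edge $ab$ of color $\phi(eab)$ for each basis $eab$. Let $V_s\subseteq K^*$ be the span of the colors at the vertex $s$. By Lemma \ref{lem:two}, $\dim V_s\leq2$. Call $V_s$ a {\em plane} if equality holds.

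We claim that a plane $V_s$ has nonzero intersection with every $V_u$. If $s$ and $u$ are adjacent, both spaces contain $\phi(esu)$. If $s\neq u$ are not adjacent, then they are parallel in $M/e$ and have the same neighbors. Take neighbors $a,b$ with $\phi(esa)\neq\phi(esb)$. As $\nu(esu)=\infty$, condition {\bf (T)} with $S=\{e\}$ gives
$$0\neq\phi(esa)-\phi(esb)=\phi(eua)-\phi(eub)\in V_s\cap V_u.$$

Suppose that some one-dimensional subspace $W\subseteq K^*$ lies in all the planes. Modulo $W$, each $V_s$ then has dimension at most 1. So edges whose colors form a basis of $K^*/W$ are pairwise disjoint, and $\dim K\leq1+\lfloor(n-1)/2\rfloor=\lceil n/2\rceil$.

If there is no such $W$, then there are planes $V_a,V_b,V_c$ with $V_a\cap V_b\cap V_c=0$. Each $V_u$ meets all three, and not in one common line, so it is spanned by these intersections. Also $V_c$ meets $V_a$ and $V_b$ in different lines, so $V_c\subseteq V_a+V_b$. Hence $K^*=V_a+V_b$, which has dimension 3.
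\end{proof}

\begin{theorem}\label{thm:dim}
Let $M$ be a matroid of rank $r\geq3$ on $n$ elements, with $n\neq r+1$ and $(r,n)\neq(3,5)$. Then
$$\dim\dr(M)\leq\binom nr\frac{3}{n-r+3}.$$
\end{theorem}
\begin{proof}
Let $d_t(k)$ be the largest dimension of the Dressian of a matroid of rank $t$ on $k$ elements. We have $d_t(t)=1$, and for $k>t$ some element is not a coloop. So \eqref{eq:delete} and Lemmas \ref{lem:two} and \ref{lem:three} give
\begin{equation}\label{eq:rec}
d_2(k)\leq d_2(k-1)+2,\qquad d_3(k)\leq d_3(k-1)+\max\{3,\lceil k/2\rceil\}.
\end{equation}
Thus $d_2(k)\leq2k-3$ and $d_3(6)\leq10$. By induction $d_3(k)\leq\binom{k-1}{2}=\frac3k\binom k3$ for $k\geq6$, and the same holds for $k=3$. Lemma \ref{lem:average} with $t=3$ now proves the theorem when $n-r\geq3$ or $n=r$. In the remaining case $n-r=2$ and $n\geq6$, and duality gives $\dim\dr(M)\leq2n-3\leq\frac35\binom n2$.
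\end{proof}

\section{The number of cells of the Dressian}
\subsection{Counting rounded valuations}
For an integer $q\geq6$, let
$$Y_q(M):=\{\lfloor\nu\rfloor\bmod q:\nu\in\Dr(M)\}\subseteq(\Z/q\Z)^{\B},$$
where $\lfloor\nu\rfloor$ arises by rounding down each coordinate.

\begin{lemma}\label{lem:words}
If $r\geq2$ and $m:=n-r+2$, then
$$\ln|Y_q(M)|\leq\binom nr\frac{2\ln(9q^2m^3)}{m-1}.$$
\end{lemma}
\begin{proof}
First let $r=2$. We must show that $|Y_q(M)|\leq m^m(3qm)^{2m}$, and we may delete all loops. Fix one of the at most $m^m$ trees $T$ of Lemma \ref{lem:tree}. Changing the entries of $z$ by multiples of $q$ does not affect the residues
$$\lfloor z(a)+z(b)+z(a\wedge b)\rfloor\bmod q,$$
so we may take $z\in[0,q)^{V(T)}$. These residues are then determined by which of the inequalities
$$z(a)+z(b)+z(a\wedge b)\geq j\qquad(ab\in\B,\ j=1,\ldots,3q)$$
hold. These are at most $2qm^2$ half-spaces in $\R^{2m-1}$. By \eqref{eq:binom}, the tree $T$ accounts for at most $\binom{2qm^2}{\leq2m}\leq(3qm)^{2m}$ elements of $Y_q(M)$.

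For general $r$, the sets $A(S):=\{B\in\B:S\subseteq B\}$, with $S$ independent of size $r-2$, cover each basis exactly $\binom r2$ times. The projection of $Y_q(M)$ to $A(S)$ lies in $Y_q(M/S)$, and $M/S$ has rank 2 and $m$ elements. So by \eqref{eq:shearer},
$$\ln|Y_q(M)|\leq\frac{\binom n{r-2}}{\binom r2}\,m\ln(9q^2m^3)=\frac{\binom nr}{\binom m2}\,m\ln(9q^2m^3).\qedhere$$
\end{proof}

\subsection{Encoding cells by rounded valuations}
For $y\in(\Z/q\Z)^{\B}$, put
$$[y]:=\{f\in Z(M):f(y)\equiv-1,0\text{ or }1\pmod q\}.$$

\begin{lemma}\label{lem:hash}
For each $\nu\in\Dr(M)$ there is a $y\in Y_q(M)$ with
$$[\nu]\subseteq[y]\qquad\text{and}\qquad|[y]\setminus[\nu]|\leq6|Z(M)|/q.$$
\end{lemma}
\begin{proof}
We may assume that $\nu$ is an integer vector. Choose $t$ uniformly from the real interval $(0,q)$, and let $y:=\lfloor t\nu\rfloor\bmod q\in Y_q(M)$. Each $f\in Z(M)$ has two coefficients $1$ and two coefficients $-1$, so
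$$|f(\lfloor t\nu\rfloor)-tf(\nu)|<2.$$
If $f(\nu)=0$, this shows that $f\in[y]$. If $f(\nu)\neq0$, then $f\in[y]$ forces $tf(\nu)$ to lie within distance 3 of $q\Z$. This has probability $6/q$, because $f(\nu)$ is a nonzero integer and so $tf(\nu)$ is uniform modulo $q$. Hence $|[y]\setminus[\nu]|$ has expectation at most $6|Z(M)|/q$.
\end{proof}

\begin{theorem}\label{thm:count}
Every matroid $M$ of rank $r$ on $n\geq1$ elements satisfies
$$\ln\#\dr(M)\leq\binom nr\frac{53\ln(n)}{n}.$$
\end{theorem}
\begin{proof}
By duality we may assume that $r\leq n/2$, and also that $r\geq2$, as otherwise there is just one cell. Take $q:=\lfloor n^5/3\rfloor\geq n^5/4$ and $s:=6|Z(M)|/q$. By Lemma \ref{lem:hash}, every set $[\nu]$ arises from some $[y]$ with $y\in Y_q(M)$ by removing at most $s$ forms. Using \eqref{eq:binom} with $\rho=q$, we get
$$\#\dr(M)\leq|Y_q(M)|\binom{|Z(M)|}{\leq s}\leq|Y_q(M)|\,n^{5s}.$$
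By \eqref{eq:Z}, $5s\leq\binom nr/n$. In Lemma \ref{lem:words} we have $9q^2m^3\leq n^{13}$ and $m-1>n/2$, so that $\ln|Y_q(M)|\leq52\binom nr\ln(n)/n$. Adding the two contributions proves the theorem.
\end{proof}

\section{Examples and lower bounds}
\subsection{Dimension}
Both exceptions in Theorem \ref{thm:dim} are necessary. If $n=r+1$, then the Dressian of $U(r,n)$ is all of $\R^n$, whereas \eqref{eq:old} would bound its dimension by $3n/4$. The Dressian of $U(3,5)$ is isomorphic to that of $U(2,5)$. It has dimension 7, the number of edges of a trivalent tree with five leaves \cite{SS04}, whereas \eqref{eq:old} would give 6. The values $n$ and $7$ are the maxima for these parameters, since $|\B|\leq n$ in the first case and $d_3(5)\leq7$ by \eqref{eq:rec}. The discrepancy comes from the proof in \cite[Section 3]{Pen24}, which equates $\binom{k-2}{2}+k-1$ with $\binom{k-1}{2}$, although the former is larger by one.

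Summing \eqref{eq:rec} gives more than we needed, namely
$$d_3(k)\leq\left\lfloor(k+1)^2/4\right\rfloor-2\qquad\text{for }k\geq4.$$
For $k=7$ this is the value 14 computed in \cite{HJJS09}, once the lineality space is included. By Lemma \ref{lem:average}, the constant 3 in the numerator of Theorem \ref{thm:dim} can be replaced by $\frac32+o(1)$ as $n-r\to\infty$.

\subsection{Number of cells}
Pendavingh \cite[Section 5]{Pen24} shows that for $n\geq5$ and $2\leq r\leq n-2$, distinct sparse paving matroids of rank $r$ on $E$ give distinct cells of $\dr(U(r,n))$. For fixed $r\geq3$, the logarithm of the number of these matroids is $(1+o(1))\binom nr\ln(n)/n$ \cite{HPvdP22}. So in fixed rank, only the constant in Theorem \ref{thm:count} can be improved.

\section{Final remarks}
\subsection{The rounding map}
It would be simpler still to reduce an integer valuation modulo a small prime, since that map is exactly linear. But the integers $f(\nu)$ may be very large, and we have no control over their prime divisors. Random scaling avoids this difficulty, at the price of the half-space count in Lemma \ref{lem:words}.

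\subsection{What is left open}
We have not revisited the counting bounds of \cite{Pen24} that involve further invariants of $M$. For $r$ near $n/2$, the lower bound on $\ln\#\dr(U(r,n))$ given there has order $\binom nr/n$, so a factor $\ln(n)$ still separates it from Theorem \ref{thm:count}.

\end{document}
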